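\documentclass[runningheads,envcountsame,a4paper,12pt]{llncs}
\usepackage[margin=2.3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,booktabs,times}

\newcommand{\FO}{\mathrm{FO}}
\newcommand{\pind}{\perp\!\!\!\perp}
\newcommand{\ind}[1]{{\pind_{#1}}}
\newcommand{\mi}[1]{{\approx_{#1}}}
\newcommand{\me}[1]{{\approx^*_{#1}}}
\newcommand{\dep}{\mathrm{dep}}
\newcommand{\unif}{\mathrm{unif}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ex}{\operatorname{E}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{\vec x}
\newcommand{\y}{\vec y}
\newcommand{\z}{\vec z}
\newcommand{\uu}{\vec u}
\newcommand{\vv}{\vec v}

\begin{document}
\title{Arities of Distribution Identities and Independence\\ in Probabilistic Team Semantics}
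\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Arities in Probabilistic Team Semantics}
\institute{}
\maketitle

\begin{abstract}
Hannula, Hirvonen, Kontinen, Kulikov and Virtema showed that marginal identity, marginal distribution equivalence and probabilistic independence give rise to a linear hierarchy of logics. We determine the exact form of this hierarchy at all arities. For any two collections of these atoms and dependence atoms, with arbitrary bounds on the lengths of their tuples, we give a necessary and sufficient condition for one to be definable from the other. This yields arity-optimal translations for every step of the hierarchy, and infinite chains and arbitrarily large antichains between its two top levels. We also show that the arity hierarchy of marginal identity is strict already for sentences.
\end{abstract}

\section{Introduction}

In team semantics \cite{hodges,vaananen} a formula describes a set of assignments, and dependencies between variables become atomic formulae. Probabilistic team semantics, developed by Durand et al.\ \cite{multi,foiks}, attaches weights to the assignments, so that atoms can speak about distributions. The \emph{marginal identity atom} $\x\approx\y$ says that $\x$ and $\y$ have the same distribution, and the \emph{marginal distribution equivalence atom} $\x\approx^*\y$ says this up to a renaming of values. The other two basic atoms are \emph{conditional independence} $\y\pind_{\x}\z$, called \emph{marginal} if $\x$ is empty, and functional \emph{dependence} $\dep(\x,\y)$.

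Our point of departure is the theorem of Hannula, Hirvonen, Kontinen, Kulikov and Virtema \cite{facets} that
\begin{equation}\label{eq:old}
\FO(\approx)<\FO(\approx,\dep)\equiv\FO(\approx^*)\le\FO(\pind)\equiv\FO(\pind_{\rm c}),
\end{equation}
where $\pind$ and $\pind_{\rm c}$ stand for marginal and conditional independence. They conjectured that the second inequality is strict. This was proved by Hannula and Virtema \cite{tract}, following a related result of Gr\"adel and Wilke on multiteams \cite{gw}. The three logics have also been characterised by fragments of existential second-order logic over the reals \cite{foiks,lics,tract}.

These results allow tuples of unbounded length, and the translations behind \eqref{eq:old} make tuples longer. For example, if $\x,\y,\z$ have lengths $a,b,c$, then the translation of $\y\pind_{\x}\z$ in \cite{facets} uses marginal independence between tuples of lengths $a+b+c$ and $4a+2b+2c$. In ordinary team semantics the role of arity has been studied both for sentences \cite{dk,ghk,hannula} and for open formulae \cite{dimension}. We know of no corresponding results for the probabilistic atoms.

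In this article we settle, for all arities, which of the four kinds of atoms are definable from which (Theorem~\ref{thm:main}). Let the \emph{arity} of $\x\approx\y$ and of $\dep(\x,\y)$ be $|\x|$, that of $\x\approx^*\y$ be $\min(|\x|,|\y|)$, and that of $\y\pind_{\x}\z$ be $|\x\y\z|$. The answer is as follows.
\begin{itemize}
\item To define $k$-ary marginal identity, it is necessary and sufficient to have an atom of arity at least $k$ other than dependence.
\item To define $k$-ary dependence, it is necessary and sufficient to have an atom of arity at least $k$ other than marginal identity, or $k$-ary marginal identity together with any independence atom.
\item The $k$-ary marginal distribution equivalence atoms are definable exactly when the previous two are.
\item Independence with tuple lengths $a,b,c$, where $1\le b\le c$, is definable exactly when a single available independence atom is at least as large in each of the three numbers $a+b$, $a+c$ and $a+b+c$. Other atoms never help.
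\end{itemize}
The hierarchy \eqref{eq:old} and its strictness follow by letting the arities grow. At bounded arities there are further collapses and separations. The atom $x\pind y$ between two single variables defines binary marginal identity, and when added to $\FO(\approx)$ it defines dependence atoms of every arity. On the other hand, $x_1x_2\pind y_1y_2$ and $x\pind y_1y_2y_3$ are not definable from each other, even with all of $\FO(\approx^*)$ at hand. The lower bounds hold in every sufficiently large structure, so built-in relations do not affect them.

Sections~\ref{sec:lin}--\ref{sec:ind} contain the translations. Section~\ref{sec:lower} contains the matching lower bounds, which come from convex and semialgebraic geometry. Like \eqref{eq:old}, the classification concerns open formulae. Sentences are considered in Sect.~\ref{sec:sent}.

\section{Preliminaries}

Structures $\A$ are finite, $A$ is the domain of $\A$, and $n=|A|$. Tuples of variables are written $\x,\y,\z$ and tuples of values $\xi,\eta,\zeta$. A \emph{probabilistic team} over a finite set $D$ of variables is a function $\X\colon A^D\to\R_{\ge0}$. Its \emph{support} is the set of assignments of positive weight, and $|\X_{\x=\xi}|$ is the total weight of the assignments $s$ with $s(\x)=\xi$.

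We use the unscaled form of the semantics, which is equivalent to the form with probability distributions \cite{facets}. Formulae are in negation normal form. A first-order literal holds in $\X$ if it holds throughout the support, and conjunction is classical. Furthermore,
\begin{align*}
\A\models_\X\psi\lor\chi&\iff\A\models_\Y\psi\text{ and }\A\models_\Z\chi\text{ for some teams with }\Y+\Z=\X,\\
\A\models_\X\forall x\,\psi&\iff\A\models_{\X[A/x]}\psi,\\
\A\models_\X\exists x\,\psi&\iff\A\models_{\X[F/x]}\psi\text{ for some }F.
\end{align*}
Here $F$ maps each assignment $s$ to a probability distribution on $A$, and $\X[F/x]$ divides the weight of $s$ among the assignments $s(d/x)$, $d\in A$, according to $F(s)$. In $\X[A/x]$ the weight is divided evenly. The atoms have the following meaning.
\begin{itemize}
\item $\x\approx\y$, where $|\x|=|\y|$, holds if $|\X_{\x=\xi}|=|\X_{\y=\xi}|$ for all $\xi$.
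\item $\x\approx^*\y$ holds if the positive numbers $|\X_{\x=\xi}|$ form the same multiset as the positive numbers $|\X_{\y=\eta}|$.
\item $\dep(\x,\y)$ holds if the value of $\x$ determines that of $\y$ on the support.
\item $\y\pind_{\x}\z$ holds if $|\X_{\x\y=\xi\eta}|\cdot|\X_{\x\z=\xi\zeta}|=|\X_{\x\y\z=\xi\eta\zeta}|\cdot|\X_{\x=\xi}|$ for all $\xi,\eta,\zeta$.
\end{itemize}
The last condition says that for each $\xi$ the matrix $(|\X_{\x\y\z=\xi\eta\zeta}|)_{\eta,\zeta}$ has rank at most one. Equivalently, the weight function of $\x\y\z$ has the form
\begin{equation}\label{eq:star}
(p*q)(\xi,\eta,\zeta):=p(\xi,\eta)\,q(\xi,\zeta)
\end{equation}
for some real-valued functions $p$ and $q$.

\begin{definition}
An \emph{atom type} is one of the following sets of atoms.
\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}l@{\qquad}l}
\toprule
type&range&atoms&arity\\\midrule
$\mi k$&$k\ge1$&$\x\approx\y$ with $|\x|\le k$&$k$\\
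$\dep_k$&$k\ge0$&$\dep(\x,\y)$ with $|\x|\le k$&$k$\\
$\me{k,l}$&$1\le k\le l$&$\x\approx^*\y$ with $|\x|\le k$, $|\y|\le l$&$k$\\
$\ind{a,b,c}$&$a\ge0$, $1\le b\le c$&$\y\pind_{\x}\z$ with $|\x|\le a$, $|\y|\le b$, $|\z|\le c$&$a+b+c$\\
\bottomrule
\end{tabular}
\end{center}
For a finite or infinite set $C$ of types, $\FO(C)$ is first-order logic extended with their atoms.
\end{definition}

The two sides of $\approx^*$ and of $\pind$ can be exchanged, and we may assume that the shorter one comes first. Tuples may repeat variables and may be empty. Thus, as in \cite{facets}, the \emph{constancy atom} $\dep(x):=\dep(\emptyset,x)$ can be written as $\emptyset\approx^*x$ and as $x\pind x$.

We write $\FO(C)\le\FO(C')$ if every formula of the first logic has an equivalent in the second, and define $\equiv$ and $<$ accordingly. A type $T$ is \emph{definable} in $\FO(C)$ if $\FO(T)\le\FO(C)$. As the semantics is compositional, $\FO(C)\le\FO(C')$ holds exactly when every atom of every type in $C$ has an equivalent in $\FO(C')$.

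We use three standard facts \cite{foiks,facets}. Satisfaction is invariant under multiplying all weights by a positive number, and the zero team satisfies every formula. Satisfaction depends only on the weight function of the free variables (\emph{locality}). A first-order formula holds in a team if and only if it holds classically throughout the support (\emph{flatness}), so $\neg$, $\to$ and $\leftrightarrow$ may be used inside first-order formulae.

In the translations we assume that the total weight is $1$, and write $\Pr[\theta]$ for the weight of the assignments satisfying $\theta$. Quantified variables are always fresh. We also assume $n\ge2$. This is harmless, because all atoms hold when $n=1$, and a translation $\phi$ can be replaced by $(\forall x\forall y\,x=y)\lor\phi$. Finally, it suffices to treat tuples of the maximal permitted length, since shorter ones can be padded with a constant variable.

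\section{Linear Constraints in $\FO(\mi k,\dep_0)$}\label{sec:lin}

We first reduce marginal identity to a simpler property. Let $\unif(\vv)$ state that $\vv$ is uniformly distributed over $A^{|\vv|}$.

\begin{lemma}\label{lem:unif}
For $k$-tuples $\x$ and $\y$, the atom $\x\approx\y$ is equivalent to
\[
\forall\uu\,\exists\vv\,\big((\uu=\y\to\vv=\x)\land(\uu\ne\y\to\vv=\uu)\land\unif(\vv)\big).
\]
\end{lemma}
\begin{proof}
The first two conjuncts determine $\vv$ and give
$\Pr[\vv=\xi]=n^{-k}(\Pr[\x=\xi]+1-\Pr[\y=\xi])$. \qed
\end{proof}

In the rest of this section we work in a logic that defines $\mi k$ and constancy. We tacitly begin each formula by quantifying two variables $o_0,o_1$ existentially and requiring $\dep(o_0)\land\dep(o_1)\land o_0\ne o_1$. A tuple of copies of $o_i$ is written $\vec o_i$.

A \emph{parameter} is a variable outside the domain of the team. A \emph{linear term} denotes a real number once its parameters have been given values in $A$. Linear terms are generated by the grammar
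\[
t::=\Pr[\theta]\ \mid\ t+t\ \mid\ t-t\ \mid\ nt\ \mid\ t/n\ \mid\ \textstyle\sum_x t\ \mid\ [\chi]\,t .
\]
Here $\theta$ is a first-order formula in team variables and parameters, and $\sum_x$ binds the parameter $x$. The first-order formula $\chi$ has only parameters and $o_0,o_1$ free, and $[\chi]\in\{0,1\}$ is its truth value. Note that $1=\Pr[o_0=o_0]$ is a linear term. A \emph{$k$-constraint} is a statement $t=t'$ or $t\ge t'$ with at most $k$ free parameters. It holds in a team if it is true for all values of the parameters.

As in \cite{foiks}, quantified variables can represent real-valued functions. For a symbol $f$ of any arity $j$, let $\exists f$ abbreviate $\forall\uu_f\exists e_f$, where $|\uu_f|=j$, and let $f(\x)$ abbreviate the linear term
\[
n^j\Pr[\uu_f=\x\land e_f=o_1].
\]
This is the conditional probability of $e_f=o_1$ given $\uu_f=\x$. Hence $\exists f$ ranges over all functions $A^j\to[0,1]$, and by scaling we can also quantify functions into $[0,n^e]$ for any fixed $e$. Quantifying further variables does not change the value of a term.

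The next lemma shows that the arity needed for a constraint is bounded by the number of its parameters, whatever the arities of the functions and sums in it.

\begin{lemma}\label{lem:lin}
Every $k$-constraint is expressed by a formula built with $\land,\exists,\forall$ from first-order formulae and atoms of type $\mi k$.
\end{lemma}
\begin{proof}
We claim that every linear term equals $n^e(\Pr[\theta^+]-\Pr[\theta^-])$ for an integer $e$ and first-order formulae $\theta^\pm$, where the team has been extended by universally quantified variables $\z$. Replacing $\theta^\pm$ by $\theta^\pm\land z=o_0$, with $z$ a new such variable, raises $e$ by one. So two terms can be given a common exponent $e$, and their sum is then represented by $e+1$ and
\[
\theta^\pm:=(z=o_0\land\theta_1^\pm)\lor(z=o_1\land\theta_2^\pm)
\]
with another new $z$. To change the sign, exchange $\theta^+$ and $\theta^-$. To form $\sum_xt$, add $x$ to $\z$ and raise $e$ by one. To form $[\chi]t$, conjoin $\chi$ to both formulae. The other cases are immediate, and the claim follows.

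Consider now a constraint $t=0$ with parameters among $\x$, where $|\x|=k$. It is expressed by
\[
\forall\z\,\forall\x\bigwedge_{i=0,1}\exists\y^+\exists\y^-\Big(\y^+\approx\y^-\land\bigwedge_{\sigma\in\{+,-\}}(\theta^\sigma\to\y^\sigma=\x)\land(\neg\theta^\sigma\to\y^\sigma=\vec o_i)\Big).
\]
Indeed, for $\xi\ne\vec o_i$ we have $\Pr[\y^\pm=\xi]=n^{-k}\Pr[\theta^\pm(\xi)]$. Two distributions that agree outside one point are equal, so the $i$th conjunct says exactly that $t(\xi)=0$ for all $\xi\ne\vec o_i$. The two conjuncts together cover all $\xi$. Finally, $|t|\le n^e$, so $t\ge0$ is equivalent to $\exists f\,(t=n^ef(\x))$. \qed
\end{proof}

We shall also need linear orders. An order on $A^k$ has $n^{2k}$ entries, which is more than a $k$-constraint can inspect. However, a staircase matrix is determined by its row and column sums, a fact that goes back to Ryser \cite{ryser}. Call a bijection $A^j\to\{1,\dots,n^j\}$ a \emph{ranking}.

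\begin{lemma}\label{lem:rank}
Let $r_1,\dots,r_m$ be quantified functions on $A^j$, where $j\le k$. Over teams in which they are rankings, Lemma~\ref{lem:lin} remains true if the first-order formulae in the constraint may contain comparisons $r_i(\y)\le r_{i'}(\x)$.
\end{lemma}
\begin{proof}
Let $r,r'$ be among the rankings and $N=n^j$. The function $g_0(\xi,\eta):=[r'(\eta)\le r(\xi)]$ is a solution $g$ of the $j$-constraints
\begin{equation}\label{eq:sums}
\textstyle\sum_\eta g(\xi,\eta)=r(\xi),\qquad\sum_\xi g(\xi,\eta)=N+1-r'(\eta).
\end{equation}
It is the only solution with values in $[0,1]$. To see this, note that any solution $g$ has the same row and column sums as $g_0$, so
\[
\sum_{\xi,\eta}\big(r(\xi)-r'(\eta)+\tfrac12\big)\big(g_0(\xi,\eta)-g(\xi,\eta)\big)=0 .
\]
Every summand is non-negative and its first factor is non-zero. Thus $g=g_0$.

For team variables $\x,\y,e$, consider the formula
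\begin{equation}\label{eq:read}
\exists g\,\big(\eqref{eq:sums}\land(\uu_g=\x\y\to(e_g=o_1\leftrightarrow e=o_1))\big).
\end{equation}
As $g=g_0$ takes only the values $0$ and $1$, on the support we have $e_g=o_1$ if and only if $g_0(\uu_g)=1$. Every assignment is extended with every value of $\uu_g$. Hence \eqref{eq:read} says exactly that $e=o_1\leftrightarrow r'(\y)\le r(\x)$ holds throughout the support.

Now apply Lemma~\ref{lem:lin} to the given constraint, treating comparisons as relation symbols. By flatness and locality, the result is equivalent to a prenex formula whose matrix is a conjunction of marginal identity atoms and a quantifier-free first-order formula. Replace each comparison in the matrix by $e=o_1$ for a new variable $e$, quantify $e$ existentially at the end of the prefix, and conjoin \eqref{eq:read}. The prefix does not change the rankings, so the new formula expresses the constraint. \qed
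\end{proof}

\section{Expressiveness of $\FO(\me{k,l})$}\label{sec:eq}

In \cite{facets} the atom $\dep(\x,y)$ is written as $\x\approx^*\x y$, and $\x\approx^*\y$ is translated using a dependence on $\y$. We show that only the shorter side of $\approx^*$ matters, and that no arity is lost in either direction.

\begin{theorem}\label{thm:eq}
$\FO(\me{k,l})\equiv\FO(\mi k,\dep_k)$ for all $1\le k\le l$.
\end{theorem}
\begin{proof}
Let $|\x|=k$ and $|\y|=l$. Then $\x\approx^*\y$ holds if and only if $\y$ is distributed as $g(\x)$ for some injection $g\colon A^k\to A^l$. This is expressed by
\[
\exists\z\Big(\z\approx\x\land\forall\uu\exists\vv\,\forall\uu'\exists\vv'\big(\dep(\uu,\vv)\land\dep(\uu',\vv')\land(\uu=\uu'\leftrightarrow\vv=\vv')\land(\uu=\z\to\vv=\y)\big)\Big).
\]
Indeed, the first three inner conjuncts say that $\vv=g(\uu)$ and $\vv'=g(\uu')$ for one injection $g$, and the last says that $\y=g(\z)$.

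For the converse we work in $\FO(\me{k,k})$. Since $\unif(\vv)$ is equivalent to $\forall\uu\,(\uu\approx^*\vv)$, Lemma~\ref{lem:unif} gives $\mi k$. Constancy is available too, so we may use $k$-constraints.

We first express that a quantified function $r\colon A^k\to[0,N]$, where $N=n^k$, is a ranking. The idea of comparing a multiset of counters with its shift is familiar from memory checking \cite{blum}. Quantify existentially a constant $k$-tuple $\vec d$ and $k$-tuples $\vv,\vv'$. Require $\vv\approx^*\vv'$ and, for all $\xi$,
\[
N(N+1)\Pr[\vv=\xi]=2r(\xi),\qquad N(N+1)\Pr[\vv'=\xi]=2\big(r(\xi)+1-N\Pr[\vec d=\xi]\big).
\]
A ranking satisfies this with $\vec d=r^{-1}(N)$. Conversely, the requirements give a permutation $\sigma$ of $A^k$ with $r(\sigma(\xi))=r(\xi)+1-N[\xi=\vec d]$. Summing over a cycle of $\sigma$ shows that the cycle contains $\vec d$. So $\sigma$ has only one cycle, and the values of $r$ are $\rho,\rho+1,\dots,\rho+N-1$ for some real $\rho$. Their sum is $N(N+1)/2$, whence $\rho=1$.

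It remains to define $\dep(\x,\y)$ for $|\x|=|\y|=k$. Other lengths of $\y$ are obtained by repeating variables and taking conjunctions. Quantify rankings $r_1,\dots,r_4$ of $A^k$ and a constant $k$-tuple $\vec d$, and put
\[
G(\x,\y):=r_2(\y)\le r_1(\x)\land r_1(\x)\le r_3(\y)\land r_4(\y)\le r_4(\vec d).
\]
By Lemma~\ref{lem:rank} we can require
\[
\Pr\big[G(\x,\y)\land\forall\vv\,(G(\x,\vv)\to\vv=\y)\big]=1.
\]
The relation $G$ is the same for all assignments, so this implies $\dep(\x,\y)$. Conversely, suppose that $\y=g(\x)$ on the support, where $g\colon A^k\to A^k$. Choose $r_1$ so that every fibre of $g$ is an interval. For $\eta$ in the image of $g$, let $r_2(\eta)$ and $r_3(\eta)$ be the least and the greatest $r_1$-rank in $g^{-1}(\eta)$. These partial maps are injective and so extend to rankings. Let $r_4$ list the image of $g$ first, and let $\vec d$ be the last tuple of the image in this list. Then $G$ is the graph of $g$. \qed
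\end{proof}

\section{Expressiveness of $\FO(\ind{a,b,c})$}\label{sec:ind}

\subsection{Translations of Marginal Identity and Independence}

An independence atom defines marginal identity of its own arity, however its variables are divided among the three tuples.

\begin{theorem}\label{thm:mi}
$\FO(\mi{a+b+c})\le\FO(\ind{a,b,c})$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:unif} it suffices to define $\unif$ for tuples of each length $m\le a+b+c$. For $m=1$, $\unif(x)$ is equivalent to
\[
\exists d\,\big(d\pind d\land\forall u\forall e\exists v\,((e=d\to v=x)\land(e\ne d\to v=u)\land v\pind e)\big),
\]
because $v$ is distributed as $x$ given $e=d$, and uniformly given any other value of $e$. A tuple of length $m\ge2$ can be split as $\x\y\z$ with $|\x|\le a$, $1\le|\y|\le b$ and $1\le|\z|\le c$. Then $\unif(\x\y\z)$ is equivalent to $\unif(\x\y)\land\unif(\x\z)\land\y\pind_{\x}\z$, and induction applies. \qed
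\end{proof}

Thus $(a+b+c)$-constraints are available in $\FO(\ind{a,b,c})$. We can add products of the shape \eqref{eq:star}.

\begin{lemma}\label{lem:prod}
Let $f(\xi,\eta)$, $g(\xi,\zeta)$ and $h(\xi,\eta,\zeta)$ be linear terms, where $\xi,\eta,\zeta$ are parameter tuples of lengths $a,b,c$, and suppose that $f$ and $g$ take values in $[0,1]$. Then $h=f*g$ is expressible in $\FO(\ind{a,b,c})$.
\end{lemma}
\begin{proof}
For $i,j\in\{0,1\}$ let $\phi_{ij}$ be $\forall\x\exists\y\exists\z\,(\y\pind_{\x}\z\land\psi)$, where $\psi$ states for all $\xi$, all $\eta\ne\vec o_i$ and all $\zeta\ne\vec o_j$ that
\begin{gather*}
n^{a+b}\Pr[\x\y=\xi\eta]=f(\xi,\eta),\qquad n^{a+c}\Pr[\x\z=\xi\zeta]=g(\xi,\zeta),\\
n^{a+b+c}\Pr[\x\y\z=\xi\eta\zeta]=h(\xi,\eta,\zeta).
\end{gather*}
The atom and the first two equations can always be satisfied. They prescribe conditional probabilities $f(\xi,\eta)/n^b$ and $g(\xi,\zeta)/n^c$ given $\x=\xi$, and the remaining weight goes to $\vec o_i$ and $\vec o_j$. Once they are satisfied, the left-hand side of the third equation is $f(\xi,\eta)g(\xi,\zeta)$. Hence the conjunction of the four formulae $\phi_{ij}$ expresses $h=f*g$. \qed
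\end{proof}

Say that $(a',b',c')$ \emph{dominates} $(a,b,c)$ if
\begin{equation}\label{eq:dom}
a+b\le a'+b',\qquad a+c\le a'+c',\qquad a+b+c\le a'+b'+c'.
\end{equation}

\begin{theorem}\label{thm:indup}
If $(a',b',c')$ dominates $(a,b,c)$, then $\FO(\ind{a,b,c})\le\FO(\ind{a',b',c'})$.
\end{theorem}
\begin{proof}
The atom $\y\pind_{\x}\z$ holds if and only if $\Pr[\x\y\z=\xi\eta\zeta]=p(\xi,\eta)q(\xi,\zeta)$ for some $p,q$ with values in $[0,1]$. For the forward direction, take the distribution of $\x\y$ and the conditional distribution of $\z$ given $\x$.

Regard $\xi,\eta,\zeta$ as tuples of parameters. We form tuples $\xi',\eta',\zeta'$ of lengths $a',b',c'$ so that every entry of $\xi\eta$ occurs in $\xi'\eta'$ and every entry of $\xi\zeta$ occurs in $\xi'\zeta'$. Unused positions are filled with $o_0$. If $a\ge a'$, put $a'$ entries of $\xi$ into $\xi'$, and put the other $a-a'$ into both $\eta'$ and $\zeta'$, next to $\eta$ and $\zeta$ respectively. The first two inequalities of \eqref{eq:dom} provide the room. If $a<a'$, put as much of $\eta$ and $\zeta$ as fits into $\eta'$ and $\zeta'$, and put the rest into $\xi'$ together with $\xi$. The rest has $0$, $b-b'$, $c-c'$ or $b+c-b'-c'$ entries, which is at most $a'-a$ by \eqref{eq:dom}.

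Quantify $p$ and $q$. By letting them read their arguments from the appropriate positions, we get linear terms $f$ and $g$ in $a'+b'$ and $a'+c'$ parameters with $f(\xi',\eta')=p(\xi,\eta)$ and $g(\xi',\zeta')=q(\xi,\zeta)$. Quantify a function $h$ of arity $a'+b'+c'$, require $h=f*g$ by Lemma~\ref{lem:prod}, and add the constraint $\Pr[\x\y\z=\xi\eta\zeta]=h(\xi',\eta',\zeta')$. This constraint has $a+b+c\le a'+b'+c'$ parameters. \qed
\end{proof}

\subsection{Translation of Dependence}

Linear programming becomes NP-hard in the presence of a single square or product \cite{pv,matsui}. The next theorem is a logical counterpart of this phenomenon. We store a whole function in the digits of one real number and check all the digits by one squaring.

\begin{theorem}\label{thm:dep}
$\FO(\dep_k)\le\FO(\mi k,\ind{0,1,1})$ for all $k\ge1$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:mi} we may assume $k\ge2$. First quantify $r\colon A\to[0,n]$ and $h\colon A^2\to[0,1]$. Using Lemma~\ref{lem:prod}, require for all $d,d'\in A$ that
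\[
r(d)\ge1,\qquad h(d,d')=\frac{r(d)}n\cdot\frac{r(d')}n,\qquad n^2\big(h(d,d)+h(d',d')-2h(d,d')\big)\ge[d\ne d'].
\]
This says that the values of $r$ are $n$ points of $[1,n]$ at pairwise distance at least $1$, that is, $r$ is a ranking. By Lemma~\ref{lem:rank} its order may be used in constraints. We identify $A$ with $\{0,\dots,n-1\}$ and, lexicographically, $A^k$ with $\{0,\dots,N-1\}$.

We express $\dep(\x,y)$ as
\[
\forall\uu\,\exists v\,\exists e\,\big((\uu=\x\to v=y)\land\psi\big),
\]
where $\psi$ is as follows. Let $B$ be $1$ if $e=o_1$ and $0$ otherwise, and let $Z=3v+B$. Write $\Ex_i$ and $\Var_i$ for expectation and variance given $\uu=i$. The expectations $\Ex_iB$, $\Ex_iZ$ and $\Ex_i(Z^2)$ are linear terms in the $k$ parameters that form $i$. For instance,
\[
\textstyle\Ex_i(v^2)=N\sum_{d,d'}\Pr[\uu=i\land d<v\land d'<v].
\]
The formula $\psi$ quantifies $s,t\colon A^k\to[0,1]$ and requires $s(0)=t(0)^2$ and, for all $i<N$,
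\begin{equation}\label{eq:digits}
t(i+1)=\Ex_iB,\qquad3n\,t(i)=\Ex_iZ,\qquad9n^2s(i)=\Ex_i(Z^2)-t(i+1)+s(i+1).
\end{equation}
Here $t(i+1)$ stands for $\sum_j[j=i+1]\,t(j)$, and $s(i+1)$, $s(0)$, $t(0)$ are read similarly. In particular $s(N)=t(N)=0$. By Lemmas~\ref{lem:rank} and~\ref{lem:prod}, $\psi$ is expressible.

Suppose that $y=g(\x)$ on the support. Let $v=g(\uu)$, and define $t(i)=(3g(i)+t(i+1))/(3n)$ by downward recursion. These numbers lie in $[0,1]$. Given $\uu=i$, let $B=1$ with probability $t(i+1)$, and put $s(i)=t(i)^2$. Then \eqref{eq:digits} holds, since $\Var_iZ=\Var_iB=t(i+1)-t(i+1)^2$.

Conversely, suppose that $\psi$ holds, and let $\Delta(i)=s(i)-t(i)^2$. From \eqref{eq:digits} we get
\[
9n^2\Delta(i)=\Var_iZ-\Var_iB+\Delta(i+1).
\]
As $\Delta(0)=\Delta(N)=0$, it follows that $\sum_{i<N}(9n^2)^{-i}(\Var_iZ-\Var_iB)=0$. For two independent samples $(v,B)$ and $(v',B')$ given $\uu=i$, we have
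\[
2(\Var_iZ-\Var_iB)=\Ex\big((3(v-v')+B-B')^2-(B-B')^2\big).
\]
The expression under the expectation is $0$ if $v=v'$, and at least $3$ otherwise. So all terms of the sum are non-negative, hence zero, and $v$ is constant given $\uu=i$. Thus $v$ is a function of $\uu$, and $y$ is the same function of $\x$. \qed
\end{proof}

\section{Lower Bounds and the Classification}\label{sec:lower}

\subsection{Witnesses}

Several lower bounds hold for arbitrary atoms. A \emph{generalised atom} $\alpha$ with $\ell$ arguments specifies, in each structure, an arbitrary set $[\alpha]$ of functions $A^\ell\to\R_{\ge0}$. It holds in a team if the weight function of its arguments belongs to $[\alpha]$. Our four kinds of atoms have this form. We call marginal identity, marginal distribution equivalence and dependence atoms \emph{additive}. Their arity was defined in the introduction, and the arity of any other atom is $\ell$.

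Fix a structure $\A$ and a formula $\phi$. Let $\alpha_1,\dots,\alpha_r$ be the occurrences of atoms in $\phi$ other than first-order literals. For each assignment $s$ we define a finite set $M_\phi(s)$ of vectors $v=(v_1,\dots,v_r)$. Intuitively, $v_i$ is the weight function that arrives at $\alpha_i$ when a unit weight starts at $s$ and all choices are made deterministically.

For a first-order literal, $M_\phi(s)$ consists of the empty vector if $s$ satisfies the literal, and is empty otherwise. For an atom with arguments $\x$, it consists of the unit weight at $s(\x)$. Furthermore,
\begin{align*}
M_{\psi\land\chi}(s)&=M_\psi(s)\times M_\chi(s),&
M_{\psi\lor\chi}(s)&=(M_\psi(s)\times\{0\})\cup(\{0\}\times M_\chi(s)),\\
M_{\exists x\psi}(s)&=\bigcup_{d\in A}M_\psi(s(d/x)),&
M_{\forall x\psi}(s)&=\frac1n\sum_{d\in A}M_\psi(s(d/x)),
\end{align*}
where the last sum is a Minkowski sum. Each $v_i$ is non-negative and has total weight at most $1$. Its values are multiples of $n^{-e}$, where $e$ is the number of universal quantifiers in $\phi$.

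Let $\Omega$ be the set of pairs $(s,v)$ with $v\in M_\phi(s)$. Define linear maps on $\R^\Omega$ by
\[
\pi(\mu)(s)=\sum_v\mu(s,v),\qquad m_i(\mu)=\sum_{s,v}\mu(s,v)\,v_i .
\]
A \emph{witness} is a vector $\mu\ge0$ with $m_i(\mu)\in[\alpha_i]$ for all $i$. The next lemma is proved by induction in Appendix~\ref{app}.

\begin{lemma}\label{lem:wit}
$\A\models_\X\phi$ if and only if $\X=\pi(\mu)$ for some witness $\mu$.
\end{lemma}

To each atom with $\ell$ arguments we attach some \emph{frames} $(S,L)$, where $S\subseteq A^\ell$ and $L$ is a matrix with entries in $\{0,1,-1\}$ acting on functions $m\colon A^\ell\to\R$. Below, $m^{\x}$ and $m^{\y}$ are the marginals of $m$, and $j=|\x|$.
\begin{itemize}
\item The atom $\x\approx\y$ has one frame, with $S=A^\ell$ and $Lm=m^{\x}-m^{\y}$.
\item The atom $\dep(\x,\y)$ has a frame for each $g\colon A^j\to A^{|\y|}$. Here $S$ is the graph of $g$, and $L$ has no rows.
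\item The atom $\x\approx^*\y$, where $j\le|\y|$, has a frame for each injection $g\colon A^j\to A^{|\y|}$. Here $S=A^j\times g(A^j)$ and $Lm=m^{\x}-m^{\y}\circ g$.
\item Any other atom has one frame, with $S=A^\ell$ and $L$ the identity.
\end{itemize}
An atom of arity $j$ thus has $n^{O(n^j)}$ frames, and each $L$ has at most $n^j$ rows. A function $m\ge0$ satisfies an additive atom if and only if, for one of its frames, $m$ vanishes outside $S$ and $Lm=0$. Consequently, for every witness $\mu$ we can choose frames $(S_i,L_i)$ of the atoms $\alpha_i$ so that the following hold.
\begin{itemize}
\item[(F1)] If $\mu(s,v)>0$, then $v_i$ vanishes outside $S_i$.
\item[(F2)] If $m\ge0$ vanishes outside $S_i$ and $L_im=L_im_i(\mu)$, then $m\in[\alpha_i]$.
\item[(F3)] If $\alpha_i$ is additive, then $L_im_i(\mu)=0$.
\end{itemize}

In the following three theorems the atom to be defined has pairwise distinct variables. We say that $\phi$ \emph{misses} the atom if the two are inequivalent in every sufficiently large structure. Constants hidden in $O(\cdot)$ depend only on $\phi$ and the atom.

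\subsection{Undefinability of Marginal Identity and Dependence}

\begin{theorem}\label{thm:lowmi}
Let $k\ge1$. If all atoms of $\phi$ other than dependence atoms have arity less than $k$, then $\phi$ misses the $k$-ary atom $\x\approx\y$.
\end{theorem}
\begin{proof}
Enumerate $A^k$ cyclically as $\xi_1,\dots,\xi_N$, and let $s_j$ map $\x\y$ to $\xi_j\xi_{j+1}$. A team supported on these assignments satisfies $\x\approx\y$ if and only if its $N$ weights are equal. Suppose that $\phi$ defines the atom in $\A$. Take a witness $\mu$, with frames, for the team whose $N$ weights are $1$. Let $\mu_j$ be the part of $\mu$ on the pairs $(s_j,v)$.

The conditions $\sum_j\delta_j=0$ and $\sum_j\delta_jL_im_i(\mu_j)=0$, for $i\le r$, amount to at most $rn^{k-1}+1$ linear equations in $n^k$ unknowns. For large $n$ they have a non-zero solution with all $|\delta_j|<1$. By (F1) and (F2), $\sum_j(1+\delta_j)\mu_j$ is a witness. The weights $1+\delta_j$ of its team are not all equal, a contradiction. \qed
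\end{proof}

Part (a) of the next theorem is a count of convex pieces, in the spirit of the dimension arguments of Hella, Luosto and V\"a\"an\"anen \cite{dimension}. In part (b) there may be infinitely many pieces. We first make the witnesses almost integral, as in the Shapley--Folkman lemma \cite{starr}.

\begin{theorem}\label{thm:lowdep}
Let $k\ge0$. The formula $\phi$ misses the $k$-ary atom $\dep(\x,y)$ in each of the following cases.
\begin{itemize}
\item[(a)] All atoms of $\phi$ are additive, and those other than marginal identities have arity less than $k$.
\item[(b)] All atoms of $\phi$ have arity less than $k$.
\end{itemize}
\end{theorem}
\begin{proof}
For $f\colon A^k\to A$, let $\X_f$ give weight $1$ to each assignment $s_\xi$ that maps $\x y$ to $\xi f(\xi)$. Each of these $n^{n^k}$ teams satisfies the atom, but $\frac12(\X_f+\X_g)$ does not when $f\ne g$. Suppose that $\phi$ defines the atom in $\A$, and choose a witness $\mu_f$, with frames, for each $\X_f$.

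(a) There are $n^{O(n^{k-1})}$ choices of frames, and only one if $k=0$. For large $n$, two distinct functions $f,g$ therefore have the same frames. By (F1)--(F3), $\frac12(\mu_f+\mu_g)$ is a witness, a contradiction.

(b) By (a) we may assume $k\ge1$. Write $Lv=(L_1v_1,\dots,L_rv_r)$. This vector has at most $d:=rn^{k-1}$ entries. Consider the following equations in an unknown $\mu\ge0$ whose support is contained in that of $\mu_f$:
\[
\pi(\mu)=\X_f,\qquad\sum_{s,v}\mu(s,v)\,Lv=\sum_{s,v}\mu_f(s,v)\,Lv.
\]
Every solution is a witness with the same frames. There are at most $n^k+d$ non-trivial equations, so by Carath\'eodory's theorem we may replace $\mu_f$ by a solution with at most $n^k+d$ non-zero entries. Each $s_\xi$ needs at least one entry. Hence, for all $\xi$ outside a set $B\subseteq A^k$ of size at most $d$, the whole weight of $s_\xi$ lies on a single vector $v^{f,\xi}$.

The \emph{record} of $f$ consists of its frames, the set $B$, the restriction of $f$ to $B$, and the vector $\sum_{\xi\notin B}Lv^{f,\xi}$. The entries of this vector are multiples of $n^{-e}$ of absolute value at most $n^k$. So there are only $n^{O(n^{k-1})}$ records, and for large $n$ two distinct functions $f,g$ have the same one.

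Let $\mu$ agree with $\mu_f$ on the pairs $(s,v)$ with $s(\x)\in B$, and with $\frac12(\mu_f+\mu_g)$ on all other pairs. Equality of the records gives $\pi(\mu)=\frac12(\X_f+\X_g)$ and $L_im_i(\mu)=L_im_i(\mu_f)$ for all $i$. By (F1) and (F2), $\mu$ is a witness, a contradiction. \qed
\end{proof}

\subsection{Undefinability of Independence}

An independence atom can fail to dominate another in three ways, and a formula may combine atoms that fail in different ways. We treat the three failures together by estimating the dimension of one linear space from above and from below.

We use the following standard facts on semialgebraic sets \cite{bcr,vdd}. A polynomial map does not increase dimension. If finitely many semialgebraic sets cover a non-empty open set, then one of them has an interior point. If the projection to $\R^d$ of a semialgebraic set $Z\subseteq\R^d\times\R^{d'}$ has an interior point, then $Z$ contains the graph of an analytic map defined on a non-empty open subset of $\R^d$.

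\begin{theorem}\label{thm:lowind}
Let $\x,\y,\z$ have lengths $a,b,c$, where $1\le b\le c$, and let $w=a+b+c$. The formula $\phi$ misses $\y\pind_{\x}\z$ in each of the following cases.
\begin{itemize}
\item[(a)] Every non-additive atom of $\phi$ has arity less than $w$.
\item[(b)] Every non-additive atom $\alpha_i$ of $\phi$ is an independence atom whose tuple lengths $(a_i,b_i,c_i)$, where $b_i\le c_i$, do not dominate $(a,b,c)$.
\end{itemize}
\end{theorem}
\begin{proof}
Suppose that $\phi$ defines the atom in a structure with $n>4r+2$. Identify teams over $\x\y\z$ with functions on $A^w$. We partition the indices of the non-additive atoms into $J_1,J_2,J_3$. In case (a) all go into $J_3$. In case (b) we arrange that
\[
a_i+b_i<a+b\ \ (i\in J_1),\qquad a_i+c_i<a+c\ \ (i\in J_2),\qquad a_i+b_i+c_i<w\ \ (i\in J_3).
\]

\emph{The upper estimate.} Take a witness $\mu$, frames for it, and factorisations $m_i(\mu)=p_i*q_i$ for $i\in J_1\cup J_2$. Let $W$ be the linear space of all $\delta\in\R^\Omega$ that vanish outside the support of $\mu$ and satisfy
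\begin{align*}
L_im_i(\delta)&=0&&\text{if $\alpha_i$ is additive},\\
m_i(\delta)&=p_i*q_i'\text{ for some }q_i'&&\text{if }i\in J_1,\\
m_i(\delta)&=0&&\text{if }i\in J_2.
\end{align*}
The space $W$ depends only on the support of $\mu$, the frames, and the factors $p_i$ with $i\in J_1$. We claim that
\begin{equation}\label{eq:upper}
\dim\pi(W)\le(r+2)\,n^{w-1}.
\end{equation}
Let $W_0$ consist of those $\delta\in W$ with $m_i(\delta)=0$ for all $i\in J_3$. Its codimension in $W$ is at most $rn^{w-1}$. For all small $\delta\in W_0$, the vector $\mu+\delta$ is non-negative, and it is a witness. Indeed, the additive atoms hold by (F1) and (F2), for $i\in J_1$ we have $m_i(\mu+\delta)=p_i*(q_i+q_i')$, and the other $m_i$ are unchanged. So a neighbourhood of $\pi(\mu)$ in the affine space $\pi(\mu)+\pi(W_0)$ consists of functions of the form $p*q$. These functions form a set of dimension at most $n^{a+b}+n^{a+c}\le2n^{w-1}$. This bounds $\dim\pi(W_0)$ and proves \eqref{eq:upper}.

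\emph{Case (a).} Here $\mu\in W$ by (F3), and there are only finitely many spaces $W$. By \eqref{eq:upper}, the teams satisfying $\phi$ lie in finitely many hyperplanes through the origin. The coordinates of $p*q$ are distinct monomials, so a non-zero linear form in them is a non-zero polynomial in $(p,q)$. A product of such polynomials cannot vanish at all positive $(p,q)$. This is a contradiction.

\emph{Case (b): an analytic family of witnesses.} For all positive $p,q$, the team $p*q$ has a witness. Consider the tuples consisting of positive $p,q$, a witness $\mu$ with $\pi(\mu)=p*q$, and factors $p_i,q_i$ as above. They form finitely many semialgebraic sets, one for each choice of the support of $\mu$ and of the frames. Hence there is a non-empty open set $U$ of pairs $(p,q)$ on which $\mu$, $p_i$ and $q_i$ can be chosen as analytic functions of $(p,q)$, with fixed support and fixed frames.

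The map $(p_i)_{i\in J_1}$ has at most $rn^{a+b-1}$ components. Apply the constant rank theorem at a point of $U$ where its derivative has maximal rank. We get a connected analytic submanifold $F\subseteq U$ on which this map is constant, with
\begin{equation}\label{eq:F}
\dim F\ge n^{a+b}+n^{a+c}-rn^{a+b-1}.
\end{equation}
The space $W$ is then the same at all points of $F$.

For $(p,q)\in F$, let $T(p)$ be the linear space of all functions $p*q'$. We claim that
\begin{equation}\label{eq:codim}
\pi(W)\cap T(p)\text{ has codimension at most }2rn^{a+c-1}\text{ in }T(p).
\end{equation}
The functions $p_i$ for $i\in J_1$ and $p_i,q_i$ for $i\in J_2$ have at most $2rn^{a+c-1}$ components in total, because $b\le c$ and $b_i\le c_i$. So their derivatives at $(p,q)$ in the direction $(0,q')$ all vanish for $q'$ in a subspace of at most this codimension. For such a $q'$, let $\delta$ be the derivative of $\mu$ in the same direction. It vanishes outside the fixed support. Differentiating the identities $L_im_i(\mu)=0$ and $m_i(\mu)=p_i*q_i$ shows that $\delta\in W$. Differentiating $\pi(\mu)=p*q$ gives $\pi(\delta)=p*q'$. This proves \eqref{eq:codim}.

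\emph{Case (b): the lower estimate.} For $\xi\in A^a$, let $Y_\xi\subseteq\R^{A^b}$ be the linear span of the vectors $p(\xi,\cdot)$ with $(p,q)\in F$. Then $F$ lies in a linear space of dimension $\sum_\xi\dim Y_\xi+n^{a+c}$, so \eqref{eq:F} gives
\[
\sum_\xi\dim Y_\xi\ge n^{a+b}-rn^{a+b-1}.
\]
Consider sequences of $n^b$ points $(p^j,q^j)\in F$. For a fixed $\xi$, the vectors $p^j(\xi,\cdot)$ span $Y_\xi$ for at least one such sequence. They fail to do so exactly when certain minors vanish, and these minors are analytic functions on the connected manifold $F^{n^b}$. So the spanning sequences form a dense open set, and one sequence works for all $\xi$ at once. Since $T(p)=\bigoplus_\xi p(\xi,\cdot)\otimes\R^{A^c}$, this sequence satisfies
\[
\sum_jT(p^j)=\bigoplus_\xi Y_\xi\otimes\R^{A^c}.
\]
Applying \eqref{eq:codim} to each of the $n^b$ summands on the left, we obtain
\[
\dim\pi(W)\ge n^c\big(n^{a+b}-rn^{a+b-1}\big)-n^b\cdot2rn^{a+c-1}=(n-3r)\,n^{w-1}.
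\]
As $n>4r+2$, this contradicts \eqref{eq:upper}. \qed
\end{proof}

\subsection{The Classification}

The translations and the lower bounds now fit together.

\begin{theorem}\label{thm:main}
Let $C$ be any set of atom types.
\begin{enumerate}
\item $\mi k$ is definable in $\FO(C)$ if and only if $C$ contains a type of arity at least $k$ that is not a dependence type.
\item $\dep_k$ is definable in $\FO(C)$ if and only if $C$ contains a type of arity at least $k$ that is not a marginal identity type, or contains both a marginal identity type of arity at least $k$ and an independence type.
\item $\me{k,l}$ is definable in $\FO(C)$ if and only if both $\mi k$ and $\dep_k$ are.
\item $\ind{a,b,c}$ is definable in $\FO(C)$ if and only if $C$ contains a type $\ind{a',b',c'}$ with
\[
a+b\le a'+b',\qquad a+c\le a'+c',\qquad a+b+c\le a'+b'+c'.
\]
\end{enumerate}
These conditions determine the relation $\FO(C')\le\FO(C)$ for all $C$ and $C'$. The definitions need no relation symbols. If a condition fails, then every formula of $\FO(C)$ fails to define the longest atom of the type in all sufficiently large structures, where for $\dep_k$ we take $\dep(\x,y)$ with $|\x|=k$.
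\end{theorem}
\begin{proof}
Item 1 follows from Theorems~\ref{thm:eq}, \ref{thm:mi} and~\ref{thm:lowmi}. In item 2, sufficiency follows from Theorems~\ref{thm:eq}, \ref{thm:mi} and~\ref{thm:dep}, because every independence type contains $\ind{0,1,1}$. If the condition of item 2 fails, then Theorem~\ref{thm:lowdep}(a) applies when $C$ has no independence type, and Theorem~\ref{thm:lowdep}(b) applies when it has one. Item 3 is Theorem~\ref{thm:eq}. Item 4 follows from Theorems~\ref{thm:indup} and~\ref{thm:lowind}(b). \qed
\end{proof}

We read off the form that \eqref{eq:old} takes at each arity, and some of the structure between its two top levels.

\begin{corollary}
\begin{enumerate}
\item If $a+b+c=k\le l$, then
\[
\FO(\mi k)<\FO(\mi k,\dep_k)\equiv\FO(\me{k,l})<\FO(\ind{a,b,c}),
\]
and none of these logics defines $\mi{k+1}$ or $\dep_{k+1}$.
\item Marginal independence between tuples of lengths $b'\le c'$ defines $\ind{a,b,c}$ if and only if $b'\ge a+b$ and $c'\ge a+c$.
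\item $\FO(\approx^*)<\FO(\approx,\ind{0,1,1})<\FO(\approx,\ind{0,1,2})<\dots<\FO(\pind)$. For each $w$, the logics $\FO(\approx,\ind{0,b,w-b})$ with $1\le b\le w/2$ are pairwise incomparable.
\end{enumerate}
\end{corollary}

Theorems~\ref{thm:lowmi}, \ref{thm:lowdep}(b) and~\ref{thm:lowind}(a) also show that no other choice of atoms could lower the arities.

\begin{corollary}
Let $k\ge2$, and let $G$ be any collection of generalised atoms with fewer than $k$ arguments. Then $\FO(G)$ defines no atom type of arity $k$, and $\FO(G,\approx,\approx^*,\dep)$ defines no independence type of arity $k$.
\end{corollary}

\section{Sentences of $\FO(\mi k)$}\label{sec:sent}

For marginal identity the separation can be strengthened from formulae to sentences. Hannula \cite{hannula} proved the corresponding theorem for inclusion logic over graphs, by combining a game with closure under automorphisms. We follow this plan with a relation of higher arity. Since weights must be preserved, we use a parity construction in the style of Cai, F\"urer and Immerman \cite{cfi} and a bijective game in the style of Hella \cite{hella}.

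\begin{theorem}
Let $k\ge2$ and $|\x|=|\y|=k$. The sentence $\exists\x\exists\y\,(R(\x,\y)\land\x\approx\y)$ is not equivalent to any sentence of $\FO(\mi{k-1})$.
\end{theorem}
\begin{proof}
The sentence says that the directed graph $R$ on $A^k$ carries a non-zero circulation, that is, has a cycle. Let $\phi\in\FO(\mi{k-1})$ be a sentence of quantifier rank $q$. Put $h=2^{q+1}$ and $A=\{0,\dots,h\}\times\{1,\dots,k\}\times\mathbb F_2$, and call the first coordinate of an element its \emph{layer}. A \emph{row} in layer $i$ is a tuple $((i,1,e_1),\dots,(i,k,e_k))$, and its \emph{parity} is $e_1+\dots+e_k$.

For $t\in\mathbb F_2$, the structure $\A_t$ has an edge from each row in a layer $i<h$ to each row of the same parity in layer $i+1$. It also has an edge from each row of parity $t$ in layer $h$ to each even row in layer $0$. Then $\A_0$ has a cycle and $\A_1$ has none. We show that $\A_0\models\phi$ implies $\A_1\models\phi$.

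A \emph{flip} is a permutation $(i,j,e)\mapsto(i,j,e+\gamma_{ij})$ of $A$. Its parity on layer $i$ is $\sum_j\gamma_{ij}$. For $i+2\le i'$, call a flip \emph{$(i,i')$-good} if it is even on the layers up to $i$ and odd on the layers from $i'$ on. Such a flip is an isomorphism from $\A_0$ to $\A_1$ once the layers strictly between $i$ and $i'$ are removed.

Write $M^t$ for the sets of Sect.~\ref{sec:lower} computed in $\A_t$. Let $\Lambda$ be the linear map that records, for each atom, the weight that each of its two marginals gives to each orbit of the group of flips. We claim that
\[
\Lambda M^0_\psi(s)=\Lambda M^1_\psi(\gamma\circ s)
\]
whenever $\psi\in\FO(\mi{k-1})$ has quantifier rank at most $p$, the flip $\gamma$ is $(i,i')$-good with $i'-i=2^{p+1}$, and $s$ takes no value in a layer strictly between $i$ and $i'$.

The claim is clear for literals and atoms, and it is preserved by the connectives. Suppose that $\psi$ is $\exists x\chi$ or $\forall x\chi$. For each layer $m$, choose a half of the interval $[i,i']$ that does not have $m$ in its interior. Choose a flip $\gamma^m$ that is good for this half and agrees with $\gamma$ on the layers up to $i$ and from $i'$ on. Let $\beta$ be the permutation of $A$ that acts on layer $m$ as $\gamma^m$. By induction,
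\[
\Lambda M^0_\chi(s(d/x))=\Lambda M^1_\chi\big((\gamma\circ s)(\beta(d)/x)\big)\quad\text{for all }d\in A.
\]
Taking unions or Minkowski sums over $d$ proves the claim.

If $\A_0\models\phi$, then by Lemma~\ref{lem:wit} some $v\in\conv M^0_\phi(\emptyset)$ satisfies all the atoms. By the claim there is $v'\in\conv M^1_\phi(\emptyset)$ with $\Lambda v'=\Lambda v$. The flips that are even on every layer form a group $\Gamma$ of automorphisms of $\A_1$. So the average $v''$ of the images of $v'$ under $\Gamma$ lies in $\conv M^1_\phi(\emptyset)$, and $\Lambda v''=\Lambda v$.

A tuple of length less than $k$ leaves some position $j$ untouched in every layer. Its orbit under $\Gamma$ is therefore its orbit under all flips. Hence, for each atom, the two marginals of $v''$ are constant on each orbit and give it the same total weight. They are thus equal, and $\A_1\models\phi$ by Lemma~\ref{lem:wit}. \qed
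\end{proof}

\section{Conclusions and further directions}

\begin{table}[t]
\centering
\begin{tabular}{l@{\qquad}l@{\qquad}l}
\toprule
type&defined in \cite{facets} from&exact requirement\\\midrule
$\dep_k$ $(k\ge1)$&$\me{k,k+1}$&$\me{k',l'}$ with $k'\ge k$\\
$\me{k,l}$&$\mi k$ and $\dep_l$&$\mi{k'}$ and $\dep_{k''}$ with $k',k''\ge k$\\
$\mi k$&$\ind{0,1,k}$&$\ind{a,b,c}$ with $a+b+c\ge k$\\
$\dep_k$&$\ind{k,1,1}$&$\ind{a,b,c}$ with $a+b+c\ge k$\\
$\ind{a,b,c}$&$\ind{0,\,a+b+c,\,4a+2b+2c}$&$\ind{0,b',c'}$ with $b'\ge a+b$, $c'\ge a+c$\\
\bottomrule\\
\end{tabular}
\caption{Arities in the translations behind the hierarchy \eqref{eq:old}}\label{tbl}
\end{table}

We have determined all inclusions between the logics generated by marginal identity, marginal distribution equivalence, dependence and independence atoms of given arities. Table~\ref{tbl} compares the exact requirements with the earlier translations.

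For sentences we have separated only the logics $\FO(\mi k)$, and the rest of the picture must differ from Theorem~\ref{thm:main}. Sentences of $\FO(\approx,\dep)$ capture NP \cite{tract}, as do those of dependence logic alone \cite{vaananen}. Moreover, sentences of $\FO(\pind)$ define problems in $\exists\R$ \cite{lics}, so separating the two top levels of \eqref{eq:old} by a sentence would prove $\mathrm{NP}\ne\exists\R$.

Another direction is to place the entropy atoms of \cite{neg} in the classification. Our lower bounds for generalised atoms apply to them, but we have not determined their exact strength.

\appendix

\section{Proof of Lemma~\ref{lem:wit}}\label{app}

\begin{proof}
The vectors $(m_1(\mu),\dots,m_r(\mu))$ with $\mu\ge0$ and $\pi(\mu)=\X$ form the set
\[
K_\phi(\X):=\sum_{s:\,\X(s)>0}\X(s)\cdot\conv M_\phi(s),
\]
where an empty sum is $\{0\}$. We show by induction on $\phi$ that $\A\models_\X\phi$ if and only if $K_\phi(\X)$ meets $[\alpha_1]\times\dots\times[\alpha_r]$.

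For a first-order literal, $K_\phi(\X)$ is non-empty exactly when the literal holds throughout the support. For an atom, the only element of $K_\phi(\X)$ is the weight function of its arguments.

Convex hulls commute with Cartesian products and with Minkowski sums. The convex hull of a finite union consists of the convex combinations of points taken from the hulls of its non-empty parts. Moreover, $\lambda K+\lambda'K=(\lambda+\lambda')K$ for convex $K$ and $\lambda,\lambda'>0$. Applying these facts to the definition of $M_\phi$ gives
\begin{align*}
K_{\psi\land\chi}(\X)&=K_\psi(\X)\times K_\chi(\X),&
K_{\psi\lor\chi}(\X)&=\bigcup_{\Y+\Z=\X}K_\psi(\Y)\times K_\chi(\Z),\\
K_{\exists x\psi}(\X)&=\bigcup_FK_\psi(\X[F/x]),&
K_{\forall x\psi}(\X)&=K_\psi(\X[A/x]).
\end{align*}
These identities match the four semantic clauses, which completes the induction. \qed
\end{proof}

\end{document}
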